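\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thmLT}{Theorem LT}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\slo}{\operatorname{sl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{Heterodimensional Cycles of Higher Coindex\\ that Do, and Do Not, Give Rise to Robust Cycles}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1cm}

\noindent{\bf Abstract.} By theorems of Bonatti--D\'iaz and Li--Turaev, every heterodimensional cycle of coindex 1 is a limit of robust heterodimensional dynamics. We show that for flows this fails in every higher coindex. On any closed manifold of dimension $c+3\geqslant 5$ there is a flow with a cycle of coindex $c$ such that no $C^1$-close flow has robust heterodimensional dynamics, a cycle of coindex 1, or a homoclinic tangency. We then prove positive results for diffeomorphisms and flows in every $C^r$ topology, $1\leqslant r\leqslant\infty$. A cycle of any coindex gives rise to robust dynamics if it satisfies a coincidence condition or a condition on non-real multipliers; in the lowest dimension we obtain a local dichotomy for generic cycles. Wherever cycles between two given periodic orbits are dense, these orbits are joined, on an open and dense set, by a chain of robust cycles through all intermediate indices.

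\section{Introduction}

A heterodimensional cycle consists of two saddle periodic orbits whose unstable manifolds have different dimensions, and of two heteroclinic orbits that join them in opposite directions. The difference of the dimensions is the coindex of the cycle. Such cycles were first studied by Newhouse and Palis \cite{np76}, and in the programme of Palis \cite{pa00} they are, along with homoclinic tangencies, the basic obstruction to hyperbolicity. They are born in simple bifurcations, for instance from a pair of Shilnikov loops \cite{li17,lt17} or from a homoclinic tangency \cite{llst}. An individual cycle can be destroyed by an arbitrarily small perturbation. The main question about it is therefore whether it signals a phenomenon that occupies an open set of systems. Li raised this question at the end of \cite{li17} for the cycles constructed there.

In this paper a \emph{system} is a diffeomorphism of a closed $d$-manifold or a flow on a closed $(d+1)$-manifold. The \emph{index} of a hyperbolic periodic orbit is the number of its multipliers outside the unit circle. We keep the same letter for a periodic orbit and its continuations. A system has \emph{robust heterodimensional dynamics} if it has two hyperbolic basic sets $\Lambda_1,\Lambda_2$ (not equilibria) of different indices such that $W^u(\Lambda_1)\cap W^s(\Lambda_2)\neq\emptyset$ and $W^u(\Lambda_2)\cap W^s(\Lambda_1)\neq\emptyset$ for all $C^1$-close systems. In this case we call a periodic orbit of $\Lambda_1$ and a periodic orbit of $\Lambda_2$ \emph{robustly connected}. The invariant manifolds of these orbits are dense in those of $\Lambda_1$ and $\Lambda_2$, so local perturbations produce cycles between them for a $C^r$-dense set of nearby systems (see \cite[Section 1]{lt24}).

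For coindex 1 the question has a complete answer, due to Li and Turaev \cite[Theorems A and C, and the corollary on type-I cycles quoted after Theorem C]{lt24}.

\begin{thmLT}
Let $1\leqslant r\leqslant\infty$. A $C^r$ system with a heterodimensional cycle of coindex $1$ is a $C^r$-limit of systems with robust heterodimensional dynamics. If one of the two periodic orbits of the cycle has a transverse homoclinic orbit, then it is a $C^r$-limit of systems in which these two orbits are robustly connected.
\end{thmLT}

For diffeomorphisms and $r=1$, the first statement was proved by Bonatti and D\'iaz \cite{bd08} and the second by Bonatti, D\'iaz and Kiriki \cite{bdk}. The fragile cycles of \cite{bd12} show that the second statement needs its hypothesis, but even they are limits of robust dynamics.

Much less is known for higher coindex. Robust examples exist (see \cite{br}). Abdenur, Bonatti, Crovisier, D\'iaz and Wen \cite{abcdw} created periodic orbits of intermediate indices near a cycle by $C^1$ perturbations, and deduced that the indices in a $C^1$-generic homoclinic class form an interval. The closest work to ours is that of Barrientos, D\'iaz, Ki, Lizana and P\'erez \cite{bdklp}. They obtain robust cycles of coindices 1 and 2, by $C^1$ perturbations, from a class of partially hyperbolic cycles of coindex 2 in which strong invariant manifolds take part. The general question is whether Theorem LT holds without the restriction on the coindex. We show that it does not, and we give conditions under which it does.

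Consider a system $f$ with periodic orbits $P$ and $Q$ and heteroclinic orbits $\Gamma^0$ and $\Gamma^1$, where
\[
\ind P=u,\qquad \ind Q=u+c,\qquad \Gamma^0\subset W^u(P)\cap W^s(Q),\qquad \Gamma^1\subset W^u(Q)\cap W^s(P).
\]
In general position the intersection along $\Gamma^1$ is transverse, while the existence of $\Gamma^0$ is a condition of codimension $c$. We order the stable multipliers of $P$ and the unstable multipliers of $Q$ as
\[
1>|\lambda_1|\geqslant|\lambda_2|\geqslant\dots,\qquad 1<|\gamma_1|\leqslant|\gamma_2|\leqslant\dots\,.
\]

The difference between $c=1$ and $c\geqslant 2$ can be seen in the $c$-dimensional space normal to both $W^u(P)$ and $W^s(Q)$ at a point of $\Gamma^0$. Two orbits that have spent different times near $P$ are displaced in this space along the direction of $\lambda_1$. Two orbits that will spend different times near $Q$ are displaced along the direction of $\gamma_1$. For $c=1$ the two directions coincide, and both times can vary at once; this is what produces blenders in \cite{bd08,lt24}. For $c\geqslant2$ and real multipliers the directions are in general different, so only one of the two times can vary. As a result, different orbits cannot meet on a strong-stable (or strong-unstable) leaf, and this rules out new cycles.

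That the absence of such meetings reduces the dimension of the dynamics is known from Turaev \cite{tu96} and Bonatti and Crovisier \cite{bc16}. The coincidence condition of \cite{li17} was introduced to defeat this reduction for Shilnikov loops. The following two conditions play the same role here.

\medskip
\noindent{\bf Coincidence Condition}: $|\lambda_1|>|\lambda_2|$, and $\Gamma^1$ lies in the strong-stable manifold $W^{ss}(P)$, which has codimension one in $W^s(P)$.

\medskip
\noindent{\bf Focus Condition}: $\lambda_1$ is not real, and either $c=2$ or $|\gamma_{c-1}|<|\gamma_c|$.

\medskip
The first condition is not a degeneracy: a transverse intersection of $W^u(Q)$ with $W^{ss}(P)$ survives small perturbations. Both conditions have counterparts obtained by reversing time.

\section{Results}

\begin{thm}\label{thm1}
Let $c\geqslant 2$ and let $\mathcal M$ be a closed manifold of dimension $c+3$. There exist a $C^\infty$ vector field $X$ on $\mathcal M$ with a heterodimensional cycle $P\cup\Gamma^0\cup Q\cup\Gamma^1$ of coindex $c$, and a $C^1$-neighborhood $\mathcal U$ of $X$, with the following properties.
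\begin{itemize}
\item[(i)] A flow from $\mathcal U$ has a heterodimensional cycle only if it lies on the codimension-$c$ surface where $\Gamma^0$ persists, and every such cycle involves $P$ and $Q$.
\item[(ii)] No periodic orbit of a flow from $\mathcal U$ has a homoclinic tangency.
\end{itemize}
In particular, no flow from $\mathcal U$ has robust heterodimensional dynamics or a cycle of coindex $1$, anywhere in $\mathcal M$.
\end{thm}

The dimension $c+3$ is the least in which a flow can have a cycle of coindex $c$. The mechanism described in the Introduction controls only the orbits close to the cycle, and such a neighborhood is not isolating: the $c$-parameter family of orbits in $W^u(Q)\cap W^s(P)$ crosses its boundary. We cut this family off by placing $2c$ hyperbolic equilibria in its way. The passage near the equilibria is singular, but we prove that it preserves a cone condition for pairs of orbits, and nothing more is needed. The resulting isolated set is then completed by a gradient flow.

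The remaining results hold for diffeomorphisms and flows of class $C^r$, $1\leqslant r\leqslant\infty$.

\begin{thm}\label{thm2}
Let $f$ have a cycle of coindex $c\geqslant2$ that satisfies the coincidence condition or the focus condition, and let $U$ be a neighborhood of the cycle. Arbitrarily $C^r$-close to $f$ there are systems with a cycle of coindex $1$ in $U$, involving $P$ and a periodic orbit $R$ of index $u+1$, and systems in which $P$ and $R$ are robustly connected.
\end{thm}

To prove this, we tune the multipliers so that a first-return map converges to a map with at most two non-trivial central directions. Its fixed point $R$ always has transverse connections from $Q$ and to $P$. The two conditions serve to bring $W^u(P)$ onto $W^s(R)$.

In the lowest dimension, the two mechanisms together cover an open and dense set of cycles. (Two cycles are close if the systems are $C^r$-close and the heteroclinic orbits are close.)

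\begin{thm}\label{thm3}
Let $d=4$ and $c=2$.
\begin{itemize}
\item[(i)] If $\lambda_1$ or $\gamma_1$ is not real, then arbitrarily $C^r$-small perturbations create cycles of coindex $1$ in any neighborhood of the cycle, and they create robust heterodimensional dynamics.
\item[(ii)] Among the cycles with $|\lambda_1|>|\lambda_2|$ and $|\gamma_1|<|\gamma_2|$, an open and dense set has the following property. There is a neighborhood $U$ of the cycle such that a $C^1$-close system has a heterodimensional cycle in $U$ only if $\Gamma^0$ persists, and every such cycle involves $P$ and $Q$.
\end{itemize}
\end{thm}

Finally, the obstruction disappears when the cycle is persistent in the sense of D\'iaz \cite{di95}, that is, when it keeps reappearing. No condition on the multipliers is needed then.

\begin{thm}\label{thm4}
Let $\mathcal V$ be a $C^r$-open set of systems with hyperbolic periodic orbits $P$ and $Q$, of indices $u<u+c$, that depend continuously on the system. Suppose that systems with a cycle between $P$ and $Q$ are dense in $\mathcal V$. Then every system from an open and dense subset of $\mathcal V$ has hyperbolic periodic orbits $R_0=P,R_1,\dots,R_c=Q$ such that $\ind R_j=u+j$ and $R_{j-1}$ is robustly connected with $R_j$, for $j=1,\dots,c$.
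\end{thm}

This is a $C^r$ counterpart, for persistent cycles, of the theorem of \cite{abcdw}, and the idea of inserting an orbit of intermediate index comes from there. It applies in particular near any system with robust heterodimensional dynamics of higher coindex.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm1}}

We first prove an abstract statement that excludes heteroclinic connections. Then we construct the flow near the cycle, extend it to $\mathcal M$, and check that the statement applies to all $C^1$-close flows.

\subsubsection{An obstruction to heteroclinic connections}\label{sec:abs}

Let $\Sigma_P$ and $\Sigma_Q$ be two copies of $\R^d$, and let $D_P,D_0\subset\Sigma_P$ and $D_Q,D_1\subset\Sigma_Q$ be disjoint open sets. Let $F$ map them diffeomorphically onto four disjoint sets, with
\[
F(D_P),\,F(D_1)\subset\Sigma_P,\qquad F(D_Q),\,F(D_0)\subset\Sigma_Q .
\]
We assume that $F$ has hyperbolic fixed points $P\in D_P$ and $Q\in D_Q$, and that a forward or backward semi-orbit contained in $D_P$ (in $D_Q$) converges to $P$ (to $Q$). We consider only orbits defined for all times. The \emph{itinerary} of an orbit is the sequence of domains it visits.

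In each copy of $\R^d$ write $w=(w^-,w^+)$ with $\dim w^+=\iota$, and fix norms for the two components. The \emph{slope} of a non-zero vector is $\|w^-\|/\|w^+\|\in[0,\infty]$, and $\slo(w,w')$ denotes the slope of $w-w'$. We use two conditions.
\begin{itemize}
\item[(C1)] There is $\theta<1$ such that, if $w\neq w'$ lie in the same domain and $\slo(w,w')\leqslant1$, then $\slo(Fw,Fw')\leqslant\theta$.
\item[(C2)] $\slo(w,w')<1$ for $w\in F(D_1)$, $w'\in F(D_P)$, and $\slo(w,w')>1$ for $w\in D_1$, $w'\in D_Q$.
\end{itemize}
By (C1), as long as two orbits have the same itinerary, the inequality $\slo<1$ propagates forward in time and the inequality $\slo>1$ propagates backward.

\begin{lem}\label{lem:cone}
Assume {\rm(C1)}. Let $R=(z'_i)$ be a hyperbolic periodic orbit and $(z_i)$ another orbit. If $\ind R\geqslant\iota$ and $z_i-z_i'\to0$ as $i\to+\infty$, then $\slo(z_i,z_i')>1$ for all large $i$. If $\ind R\leqslant\iota$ and $z_i-z_i'\to0$ as $i\to-\infty$, then $\slo(z_i,z_i')<1$ for all large $-i$. If $\ind R=\iota$, then every homoclinic orbit of $R$ is transverse.
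\end{lem}

\begin{proof}
By (C1), the derivative of $F$ maps the cone of vectors of slope at most $1$ into the cone of vectors of slope at most $\theta$. By the cone criterion, there is an invariant splitting $E^-\oplus E^+$ along $R$ such that $E^+$ carries the $\iota$ multipliers of largest modulus, vectors of $E^+$ have slope at most $\theta$, and vectors of $E^-$ have slope greater than $1$.

If $\ind R\geqslant\iota$, the stable subspaces of $R$ lie in $E^-$. The directions of $z_i-z'_i$ accumulate only on these subspaces, which gives the first claim. If $\ind R\leqslant\iota$, the unstable subspaces lie in $E^+$, which gives the second. If $\ind R=\iota$, then along a homoclinic orbit the tangent vectors to $W^u(R)$ have slope less than $1$ in the distant past, hence always. The tangent vectors to $W^s(R)$ have slope greater than $1$ in the distant future, hence always.
\end{proof}

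A \emph{passage} is a point of $D_0$ on an orbit. Its \emph{type} is the pair $(k,m)$, where $k\leqslant\infty$ is the number of consecutive iterates in $D_P$ just before it and $m\leqslant\infty$ is the number of consecutive iterates in $D_Q$ just after it.

\begin{lem}\label{lem:row}
Assume {\rm(C1)} and {\rm(C2)}. Then either all passages have the same $k$, or all passages have the same $m$.
\end{lem}

\begin{proof}
It is enough to show that two types cannot differ in both entries. Let passages $w,w'$ have types $(k,m)$ and $(k',m')$ with $k<k'$. Then $F^{-k}w\in F(D_1)$ and $F^{-k}w'\in F(D_P)$, so the slope of this pair is less than $1$. If $m\neq m'$, the two orbits have the same itinerary from that moment until the time $\min(m,m')+1$, when one is in $D_1$ and the other in $D_Q$. Their slope at that time is less than $1$ by (C1), contrary to (C2).
\end{proof}

\begin{lem}\label{lem:main}
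Assume {\rm(C1)}, {\rm(C2)} and $\ind P<\iota<\ind Q$. Let $R_1\neq R_2$ be hyperbolic periodic orbits with $\ind R_1\leqslant\iota\leqslant\ind R_2$, and let $(z_i)$ be an orbit in $W^u(R_1)\cap W^s(R_2)$. Then $R_1=P$, $R_2=Q$, and $(z_i)$ has exactly one passage.
\end{lem}

\begin{proof}
Note that $R_1\neq Q$ and $R_2\neq P$. Enumerate $R_1=(z_i^1)$ and $R_2=(z_i^2)$ so that $z_i-z_i^1\to0$ as $i\to-\infty$ and $z_i-z_i^2\to0$ as $i\to+\infty$.

Suppose that $(z_i)$ has the same itinerary as one of the two periodic orbits. This itinerary is periodic, and it agrees with that of the other periodic orbit on a half-line, so all three itineraries coincide. By Lemma \ref{lem:cone}, $\slo(z_i,z_i^2)>1$ and $\slo(z_i,z_i^1)<1$ for all $i$. Letting $i\to\mp\infty$, we get $\slo(z_i^1,z_i^2)=1$ for all $i$, which contradicts (C1). So the itinerary of $(z_i)$ differs from both.

We claim that
\begin{equation}\label{eq:altQ}
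R_2=Q,\quad\text{or there are two passages with different } m .
\end{equation}
Let $i-1$ be the last time at which $(z_i)$ and $R_2$ are in different domains. Then $\slo(z_i,z_i^2)>1$, and the two points lie in the images of different domains. By (C2) they are not in $\Sigma_P$. Hence at time $i-1$ one of the orbits has a passage, of type $(k_0,m_0)$ say, while the other is already in $D_Q$. From time $i$ on, their itineraries agree. If $m_0=\infty$, then $R_2=Q$. If the second orbit stays in $D_Q$ for all past times, then it is not $(z_i)$, because $R_1\neq Q$; so again $R_2=Q$. In the remaining case the second orbit has an earlier passage with $m>m_0$. This proves (\ref{eq:altQ}).

The same argument in reversed time, at the first moment when $(z_i)$ and $R_1$ are in different domains, gives
\begin{equation}\label{eq:altP}
R_1=P,\quad\text{or there are two passages with different } k .
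\end{equation}

A periodic orbit other than $P$ and $Q$ has a passage with both entries finite. If $R_2=Q$, then $(z_i)$ has a passage with $m=\infty$. Thus, if $R_1\neq P$, there are passages with different $m$, whether or not $R_2=Q$. By (\ref{eq:altP}) there are also passages with different $k$, contrary to Lemma \ref{lem:row}. So $R_1=P$, and symmetrically $R_2=Q$. If $(z_i)$ had more than one passage, the first and the last would have types $(\infty,m)$ and $(k,\infty)$ with $k,m$ finite, which Lemma \ref{lem:row} forbids.
\end{proof}

\subsubsection{Construction of the flow near the cycle}

Put $d=c+2$. We use the maximum norm and denote by $e_1,\dots,e_d$ the standard basis. Let
\[
L_P=\diag(4^{1-d},\dots,4^{-2},4^{-1},4),\qquad L_Q=\diag(4^{-1},4,4^2,\dots,4^{d-1}),
\]
\[
D_P=\{|w_l|<2\ \ (l<d),\ |w_d|<\tfrac12\},\qquad D_Q=L_Q^{-1}\{|w_1|<\tfrac12,\ |w_l|<2\ \ (l>1)\}.
\]
The fixed points of $L_P$ and $L_Q$ have indices $1$ and $d-1=1+c$. Let $\varrho>0$ be a small number, to be fixed in Section \ref{sec:pert}. The transition from $\Sigma_P$ to $\Sigma_Q$ is
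\[
T_0(w)=e_1+L_Q(w-e_d)\qquad\text{on}\quad D_0=\{\|w-e_d\|<\varrho\}.
\]

The transition back goes through $c$ \emph{plugs}, numbered $i=2,\dots,d-1$. The plug number $i$ is the box $\{(t,v)\in\R\times\R^d:|t|\leqslant1,\ \|v\|\leqslant2\}$ with the vector field
\begin{equation}\label{eq:plug}
\dot t=1-v_i^2,\qquad \dot v_i=-tv_i,\qquad \dot v_l=5(l-i)v_l\quad(l\neq i).
\end{equation}
Its \emph{entrance} and \emph{exit} are the cubes $\|v\|\leqslant\frac12$ in the faces $t=-1$ and $t=1$. The field is transverse to both. The exit of each plug is joined to the entrance of the next one by the identity map. The entrance of the first plug is joined to $\Sigma_Q$, and the exit of the last one to $\Sigma_P$, by
\begin{equation}\label{eq:glue}
w=e_2+\diag(\varrho,\varrho^2,\dots,\varrho^d)\,v\qquad\text{and}\qquad w=e_{d-1}+\diag(\varrho^d,\dots,\varrho^2,\varrho)\,v .
\end{equation}

Thicken the cubes $\|w\|\leqslant3$ of $\Sigma_P$ and $\Sigma_Q$ into flow boxes. Connect these two boxes and the plugs by flow tubes that realize $L_P$, $L_Q$, $T_0$ on the closures of their domains, and the joining maps above. The closed domains are pairwise disjoint, and so are their images. We obtain a compact $(d+1)$-manifold $\Omega$ with corners and a smooth vector field $X_0$ on it.

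The fixed points give periodic orbits $P$ and $Q$. The orbit $\Gamma^0$ through $e_d\in\Sigma_P$ goes from $P$ to $Q$. The orbit $\Gamma^1$ through $e_2\in\Sigma_Q$ follows the axes $v=0$ and goes from $Q$ to $P$. The derivative of the transition along $\Gamma^1$ is diagonal, so this connection is transverse.

We need the phase portrait of the planar system $\dot t=1-v^2$, $\dot v=-tv$ in the rectangle $|t|\leqslant 1$, $|v|\leqslant2$. It has hyperbolic saddles $(0,\pm1)$, the invariant line $v=0$, and the first integral $t^2/2+\ln|v|-v^2/2$, equal to $-1/2$ at the saddles. Let $v_*\in(0,\frac12)$ be the root of $\ln v-v^2/2=-1$. The level curves show the following.
\begin{itemize}
\item The saddles are the only orbits that stay in the rectangle for all times.
\item An orbit that enters at $t=-1$ with $|v|<v_*$ reaches $t=1$ with the same $v$. One that enters with $|v|=v_*$ tends to a saddle. In both cases $|v|\leqslant1$ along it.
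\item An orbit that enters with $v_*<|v|\leqslant\frac12$ leaves the rectangle at a point with $|v|>1$.
\end{itemize}
The same holds in backward time at $t=1$. In particular, each plug contains two hyperbolic equilibria and no other complete orbit.

\begin{lem}\label{lem:iso}
The maximal invariant set $S$ of $X_0$ in $\Omega$ lies in the interior of $\Omega$.
\end{lem}

\begin{proof}
First we show that $\Gamma^0$ is the only orbit of $S$ through $D_0$. Let $w\in T_0(D_0)$ lie on an orbit of $S$. If the past of this orbit stays in $D_P$, then $w_2=w_{d-1}=0$. Otherwise the orbit came from the exit of the last plug, where $|w_2|<|w_{d-1}|$, and this inequality is preserved by $L_P$ and $T_0$. If the future of the orbit stays in $D_Q$, then $w_l=0$ for $l\geqslant2$. Otherwise it reaches the entrance of the first plug, where $|w_2|>|w_{d-1}|$, and this inequality is preserved by $L_Q^{-1}$. Only the first alternatives are compatible, and they give $w=e_1$.

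So every orbit of $S$ other than $P$, $Q$, $\Gamma^0$ and the equilibria starts at $Q$ or at an equilibrium, runs through consecutive plugs, and ends at an equilibrium or at $P$. Along it $v_1=v_d=0$. For $2\leqslant l\leqslant d-1$, the quantity $|v_l|$ increases in the plugs before the $l$-th one and decreases in those after it. It vanishes if the orbit ends before the $l$-th plug or starts after it. Otherwise, by the planar picture, $|v_l|\leqslant v_*$ at the entrance and the exit of the $l$-th plug (whichever the orbit meets), and $|v_l|\leqslant1$ inside. Hence $\|v\|\leqslant v_*<\frac12$ on all entrances and exits, and $\|v\|\leqslant 1$ in all plugs. The points of the orbit in $\Sigma_P$ and $\Sigma_Q$ are then interior both to a domain and to an image, as are those of $P$, $Q$ and $\Gamma^0$.
\end{proof}

\subsubsection{Extension to a closed manifold}

The manifold $\Omega$ consists of balls joined by tubes, and all the joining maps preserve orientation. So $\Omega$ is an orientable handlebody and embeds in a ball of $\mathcal M$. Extend $X_0$ to a neighborhood of $\Omega$. By Lemma \ref{lem:iso}, a sufficiently small compact neighborhood $W$ of $\Omega$ still has $S$ as its maximal invariant set.

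We construct a Lyapunov function, in the spirit of Wilson and Yorke \cite{wy73}. Let $z\in W\setminus S$, and suppose that the orbit of $z$ leaves $W$ in forward time. Take a thin flow box, disjoint from $S$, around the arc from slightly before $z$ to a point outside $W$. In flow-box coordinates $(\tau,y)$ put $h_z=-\alpha(\tau)\beta(y)$. Here $\beta\geqslant 0$ is a bump function that is positive on the arc, and $\alpha$ has compact support, has positive derivative at $z$, and decreases only in the part of the box outside $W$. Then $X_0h_z\leqslant0$ on $W$ and $X_0h_z(z)<0$. If the orbit leaves $W$ in backward time, reverse both the time and the sign.

A sum of countably many such functions, with small positive coefficients, is a smooth function $h$ on $\mathcal M$ such that $h=0$ on $S$ and $X_0h<0$ on $W\setminus S$. Perturb $h$ outside $W$ so that it has there only finitely many critical points, all non-degenerate. Let
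\[
X=\chi X_0-(1-\chi)\nabla h,
\]
where $0\leqslant\chi\leqslant1$, $\chi=1$ near $\Omega$, and $\chi$ is supported in the interior of $W$. Then $Xh<0$ except on $S$ and at finitely many hyperbolic equilibria. Since $h$ takes finitely many values on this exceptional set, the set contains the chain recurrent set of $X$.

The chain recurrent set is upper semicontinuous in the vector field. Hence, for $Y$ sufficiently $C^1$-close to $X$, all periodic orbits, their homoclinic orbits and all heterodimensional cycles of $Y$ lie in an arbitrarily small neighborhood of $S$.

\subsubsection{The Poincar\'e map of a perturbed flow}\label{sec:pert}

Let $Y$ be $C^1$-close to $X$. Let $D_1\subset\Sigma_Q$ be the open set of points near $e_2$ whose $Y$-orbits cross all the plugs through the interiors of their entrances, boxes and exits. The Poincar\'e map $F$ of $Y$ has the form described in Section \ref{sec:abs}. On the convex sets $D_P$, $D_Q$ and $D_0$ it is $C^1$-close to $L_P$, $L_Q$ and $T_0$. The only complete orbits of $Y$ in a plug are two hyperbolic equilibria. Therefore all periodic orbits of $Y$, and all the connecting orbits mentioned above, are orbits of $F$.

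For $j\in\{1,\dots,d-1\}$ put $w^-=(w_1,\dots,w_j)$, $w^+=(w_{j+1},\dots,w_d)$ and $\iota=d-j$, and split $v$ in the same way.

\begin{lem}\label{lem:plug}
There is $\kappa>0$, depending only on $d$, such that the following holds for all $j$ and all $Y$ sufficiently $C^1$-close to $X$. If two orbits cross all the plugs and have slope at most $\kappa$ at the entrance of the first one, then they have slope less than $1/\kappa$ at the exit of the last one.
\end{lem}

\begin{proof}
Consider a plug with $i\leqslant j$, and put $p=(t,v^-)$. Let $\Delta$ denote the difference of two solutions at equal times. The planar part of (\ref{eq:plug}) has Lipschitz constant at most $4$. So, for the field (\ref{eq:plug}), $\|\Delta p\|$ grows at an exponential rate at most $\alpha=\max(4,5(j-i))$, while $\|\Delta v^+\|$ grows at a rate at least $5(j-i+1)\geqslant\alpha+1$. Let $\vartheta$ be the $C^1$-distance from $Y$ to this field. The box is convex, so for solutions of $Y$ the upper derivative of $\sigma=\|\Delta p\|/\|\Delta v^+\|$ is at most $-\sigma+2\vartheta$ whenever $\sigma\leqslant1$. Thus the inequality $\sigma\leqslant\kappa'$ is preserved for each $\kappa'\in[2\vartheta,1]$.

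Let two orbits start simultaneously at the entrance with slope at most $\kappa'$, where $\kappa'$ is small. When the first of them reaches the exit, the coordinates $t$ and $v_i$ of the second differ from its own by at most $\kappa'\|\Delta v^+\|\leqslant4\kappa'$. The second orbit is then in a region where $\dot t\geqslant\frac12$. It reaches the exit in a time at most $2\kappa'\|\Delta v^+\|$, and moves by at most $2V\kappa'\|\Delta v^+\|$, where $V$ bounds the speed in the plugs. So the slope at the exit is at most $C\kappa'$, where $C>1$ depends only on $d$. We enlarge $C$ to cover the next tube, whose transition map is $C^1$-close to the identity.

Choose $\kappa$ so small that this estimate can be applied $c$ times and $C^c\kappa<1$. Call the \emph{middle section} the exit of the plug number $j$, or the entrance of the first plug if $j=1$. We have shown that slope at most $\kappa$ at the first entrance implies slope less than $1$ on the middle section.

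Reversing time, together with the change $(t,v_l)\mapsto(-t,v_{d+1-l})$, turns the plug number $i$ into the plug number $d+1-i$ and replaces slopes by their reciprocals. So the same estimate, applied backward to the plugs with $i>j$, shows that slope at least $1/\kappa$ at the last exit implies slope greater than $1$ on the middle section. The two conclusions are incompatible.
\end{proof}

Fix $\varrho\leqslant\kappa/4$ small, and then a small $C^1$-neighborhood $\mathcal U$ of $X$. The maps $L_P$, $L_Q$, $T_0$ multiply slopes by at most $1/4$. Each of the two maps defined by (\ref{eq:glue}), taken in the direction of the flow, multiplies slopes by at most $\varrho$. So for $Y\in\mathcal U$ a pair of points of $D_1$ with slope at most $1$ enters the plugs with slope at most $2\varrho\leqslant\kappa$, leaves them with slope less than $1/\kappa$, and arrives at $\Sigma_P$ with slope at most $2\varrho/\kappa\leqslant\frac12$. Hence (C1) holds with $\theta=\frac12$ for every $j$. Statement (ii) of the theorem now follows from Lemma \ref{lem:cone}.

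Let $2\leqslant j\leqslant d-2$. On $L_P(D_P)$ we have $|w_{d-1}|<\frac12$ and $\|w^-\|<\frac18$, while $F(D_1)$ is close to $e_{d-1}$. On $D_Q$ we have $|w_2|<\frac12$ and $\|w^+\|<\frac18$, while $D_1$ is close to $e_2$. So (C2) holds for these $j$.

Suppose that $Y\in\mathcal U$ has a cycle between $R_1$ and $R_2$. Both are saddles, so we may assume $1\leqslant\ind R_1<\ind R_2\leqslant d-1$. The number $\iota=\max(\ind R_1,2)$ lies in $[2,d-2]$ and satisfies $\ind R_1\leqslant\iota\leqslant\ind R_2$. By Lemma \ref{lem:main}, $R_1=P$, $R_2=Q$, and the curve $F(W^u_{loc}(P)\cap D_0)$ meets the curve $W^s_{loc}(Q)$. These curves are $C^1$-close to segments of the lines $e_1+\R e_d$ and $\R e_1$. Their intersection is the condition, of codimension $d-2=c$, that $\Gamma^0$ persists. This proves (i).

Robust heterodimensional dynamics would make cycles dense in an open subset of $\mathcal U$, and (i) excludes this. Theorem \ref{thm1} is proved. \qed

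\subsection{Proof of Theorem \ref{thm2}}

The first two parts of the proof apply to an arbitrary cycle of coindex $c\geqslant1$. The hypotheses of the theorem enter in the third part.

\subsubsection{Construction of the Poincar\'e map $T$}\label{sec:T}

A heteroclinic orbit that has been split by a small perturbation can be restored by a small perturbation near one of its points. After an arbitrarily $C^r$-small perturbation we may therefore assume the following, keeping the coincidence or the focus condition if it holds. The system is $C^\infty$. The intersection along $\Gamma^1$ is transverse. The intersection along $\Gamma^0$ is quasi-transverse, i.e. the tangent spaces meet only at zero (in a cross-section, for flows). The multipliers of $P$ and of $Q$ are simple and non-resonant, and have equal moduli only in complex conjugate pairs.

By Sternberg's theorem \cite{st58}, the local return maps at $P$ and $Q$ are linear in suitable $C^\infty$ coordinates:
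\[
(x,\xi)\mapsto(Ax,\hat A\xi),\qquad(\eta,y)\mapsto(\hat B\eta,By).
\]
Here $x\in\R^{s+c}$ and $\eta\in\R^s$ are stable coordinates, $\xi\in\R^u$ and $y\in\R^{u+c}$ are unstable ones, and $s=d-u-c$. Let $T_0$ be the transition map along $\Gamma^0$, from a neighborhood of a point $(0,\xi_0)$ to a neighborhood of a point $(\eta_0,0)$. Let $T_1$ be the transition map along $\Gamma^1$, from a small neighborhood $\Pi$ of a point $(0,q)$ to a neighborhood of a point $(p,0)$.

Any $C^\infty$-small change of $A,B,T_0,T_1$ can be realized by a $C^\infty$-small perturbation of $f$. Indeed, we can change the local maps by a cut-off, keeping them linear on smaller boxes that contain the four points, and then correct $T_0$ and $T_1$ near one point of each heteroclinic orbit. We write ``generically'' for properties obtained by such a change.

Write $x=(x^0,x^s)$ and $A=\diag(A_0,A_s)$, where $x^0$ corresponds to $\lambda_1$ and its conjugate. Write $y=(y^w,y^0,y^u)$ and $B=\diag(B_w,B_0,B_u)$, where $y^0$ corresponds to $\gamma_c$ and its conjugate, and $y^w$ and $y^u$ to the multipliers of smaller and larger modulus. We take $A_0$ and $B_0$ in real Jordan form. Put $\ell=c-\dim y^w$. Then $\ell=2$ if $\gamma_{c-1}$ and $\gamma_c$ are conjugate, and $\ell=1$ otherwise.

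Quasi-transversality means that the projection of the graph of $T_0$ to the $(x,y)$-space is an immersion. Its image has codimension $c$. Generically, therefore, $T_0$ maps $(x,\xi)$ to $(\eta,y)$ if and only if
\begin{equation}\label{eq:T0}
\eta=H(x,y),\qquad\xi=\Xi(x,y),\qquad y^w=\Phi(x,y^0,y^u)+\mu_1,\qquad G(x,y^0,y^u)=\mu_2,
\end{equation}
with $\mu=(\mu_1,\mu_2)=0$. Here $G$ takes values in $\R^\ell$, and $\Phi(0)=0$, $G(0)=0$. For small $\mu\neq0$ the same equations define a perturbation of $T_0$, which is the unfolding we use. Denote by $G_x$ and $G_y$ the derivatives of $G$ at zero with respect to $x^0$ and $y^0$. Generically they have maximal rank.

Call a matrix \emph{conformal} if it is a positive number or a positive multiple of a plane rotation. Let $a$ and $b$ be conformal matrices of the sizes of $A_0$ and $B_0$, with $b=I$ if $\ell=1$. Take even integers $k,m\to\infty$ such that $|\lambda_1|^k|\gamma_c|^m$ stays bounded away from $0$ and $\infty$, and put $\varepsilon=|\lambda_1|^k$. By changing the moduli and arguments of $\lambda_1$ and $\gamma_c$ by $O(1/k)$, we arrange that
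\begin{equation}\label{eq:tune}
A_0^k=\varepsilon a,\qquad B_0^{-m}=\varepsilon b .
\end{equation}
This can be done continuously in $a$, for $a$ near a given value. The other blocks are unchanged, so
\begin{equation}\label{eq:gaps}
\|A_s^k\|=o(\varepsilon),\qquad\|B_u^{-m}\|=o(\varepsilon),\qquad\varepsilon\|B_w^m\|=o(1).
\end{equation}

For $z\in\Pi$, let $\eta,y$ be the coordinates of $z$, and let $x,\xi$ be those of $T_1(z)$. Put
\[
n=(n_1,n_2)=\big(y^w-q^w,\ G_yb\,(y^0-q^0)\big)\in\R^{c-\ell}\times\R^\ell .
\]
By the transversality along $\Gamma^1$, the functions $(\eta,\xi)$ are independent on $\Pi$. Generically $(\eta,n,\xi)$ is a coordinate system there, centered at the point of $\Gamma^1$. (For $\ell=2$ this property does not depend on $b$.) In these coordinates
\[
\{\eta=0\}\subset W^u(Q),\qquad\{\xi=0\}\subset W^s(P).
\]

Let $T$ be the return map to $\Pi$ that consists of $T_1$, $k$ iterations near $P$, $T_0$, and $m$ iterations near $Q$. Replace $\mu$ by the parameter
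\[
\nu=\big(B_w^m\mu_1-q^w,\ \mu_2/\varepsilon-G_yb\,q^0\big).
\]
For bounded $\nu$ we have $\mu\to0$, so the total perturbation tends to zero in $C^\infty$ as $k\to\infty$.

\begin{lem}\label{lem:T}
For $z,\bar z\in\Pi$, the relation $\bar z=T(z)$ is equivalent to
\begin{equation}\label{eq:cross}
\bar\eta=o(1),\qquad\xi=o(1),\qquad\bar n=\nu+g(z)+o(1),\qquad\text{where}\quad g(z)=\big(0,-G_xa\,x^0(z)\big).
\end{equation}
The $o(1)$ terms are functions of $(z,\bar z)$ that tend to zero in $C^1$, locally uniformly in $a$. For small $\nu$, the manifold $W^u(P)$ contains a disc $\mathcal D$, a graph over $\xi$, which tends in $C^1$ to $\{\eta=0,\ n=\nu\}$. In particular, $P$ has a transverse homoclinic orbit for such $\nu$.
\end{lem}

\begin{proof}
By (\ref{eq:T0}), $\bar z=T(z)$ means
\[
\bar\eta=\hat B^mH,\qquad\xi=\hat A^{-k}\Xi,\qquad\bar y^w=B_w^m\mu_1+B_w^m\Phi,\qquad G/\varepsilon=\mu_2/\varepsilon,
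\]
where the functions are evaluated at $(A^kx(z),B^{-m}\bar y)$. The first two right-hand sides tend to zero in $C^1$. The functions $\Phi$ and $G$ do not depend on $y^w$. By (\ref{eq:tune}) and (\ref{eq:gaps}), their arguments are $\varepsilon(ax^0,o(1))$ and $\varepsilon(b\bar y^0,o(1))$. Hence $B_w^m\Phi\to0$ and $G/\varepsilon\to G_xax^0+G_yb\bar y^0$ in $C^1$, which gives (\ref{eq:cross}).

The image of $W^u_{loc}(P)$ under $T_0$ and $m$ iterations near $Q$ is given by the first, third and fourth equations with $x=0$. This is the disc $\mathcal D$. It crosses $\{\xi=0\}$ transversely.
\end{proof}

\subsubsection{Existence of the periodic orbit $R$ and the transverse intersections}

Put $\zeta=(\eta,n)$. The limit of (\ref{eq:cross}) is the map
\[
\varphi(\zeta)=\big(0,\ \nu+g(\eta,n,0)\big).
\]
For $\nu=\nu^*:=-g(0)$ it fixes the origin. The matrix $D\varphi(0)$ is block triangular. Its eigenvalues are zeros and the eigenvalues of the $\ell\times\ell$ matrix
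\[
K=-G_x\,a\,\frac{\partial x^0}{\partial n_2}(0).
\]

\begin{lem}\label{lem:R}
Suppose that, for given $a$ and $b$, the matrix $K$ has $j$ eigenvalues outside the unit circle and none on it. Then, for all large $k$ and all parameters near $(a,\nu^*)$, the map $T$ has a hyperbolic fixed point $R$ of index $u+j$. The manifold $W^u(R)$ has a transverse intersection with $W^s(P)$, and $W^s(R)$ has one with $W^u(Q)$. As $k\to\infty$, exactly $u$ multipliers of $R$ tend to infinity, and the others tend to the multipliers of the fixed point of $\varphi$.
\end{lem}

\begin{proof}
Write $\zeta=(\zeta^s,\zeta^u)$ according to the stable and unstable subspaces of $D\varphi(0)$, with adapted norms. Solve (\ref{eq:cross}) for $(\bar\zeta^s,\zeta^u,\xi)$ in terms of $(\zeta^s,\bar\zeta^u,\bar\xi)$. On a small box independent of $k$, the resulting map is $C^1$-close to the linear contraction
\[
(\zeta^s,\bar\zeta^u,\bar\xi)\mapsto\big(D\varphi(0)\zeta^s,\ D\varphi(0)^{-1}\bar\zeta^u,\ 0\big),
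\]
and it sends the box into itself. Thus $T$ is a saddle map in the sense of Shilnikov \cite{sh67}, and the graph transform gives the following standard conclusions. There is a unique fixed point $R$ in the box, and it is hyperbolic of index $u+j$. Its local stable and unstable manifolds are the graphs of smooth contractions
\begin{equation}\label{eq:graphs}
(\zeta^u,\xi)=\big(\psi^u(\zeta^s),\psi^\xi(\zeta^s)\big)\qquad\text{and}\qquad\zeta^s=\psi^s(\zeta^u,\xi),
\end{equation}
defined over the whole factors of the box. They depend continuously on the parameters. As $k\to\infty$, uniformly, $\psi^\xi\to0$ and $\psi^u$ tends to the function $\psi^u_\infty$ whose graph is the local stable manifold of $\varphi$.

The second graph crosses $\{\xi=0\}$ transversely. The function $\eta$ vanishes on the range of $D\varphi(0)$, hence on its unstable subspace. So $\eta$ is a linear function of $\zeta^s$ alone, of full rank, and the first graph crosses $\{\eta=0\}$ transversely.

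Finally, the multipliers of $R$ are the numbers $\beta$ for which the linearization of (\ref{eq:cross}) has a non-zero solution with $\delta\bar z=\beta\,\delta z$. The determinant of this linear system is a polynomial in $\beta$ of degree $d$. Up to sign, it converges to $\det(\beta-D\varphi)$, which has degree $d-u$.
\end{proof}

\begin{lem}\label{lem:K}
Generically, there are $b$ and $\tau>0$ such that, for $a=\tau I$, the eigenvalues of $K$ are real, one of them is outside the unit circle, and the other (if $\ell=2$) is inside.
\end{lem}

\begin{proof}
If $\ell=1$, then $K$ is $\tau$ times a number that is generically non-zero, and we take $\tau$ large. If $\ell=2$, then $K$ is similar to $\tau b^{-1}K_0$, where $K_0=-G_y^{-1}G_x\,\partial x^0/\partial y^0$ and the derivative is taken at constant $\eta,\xi,y^w$. Generically the singular values $\sigma_1>\sigma_2\geqslant0$ of $K_0$ are distinct. By the polar decomposition, there is a rotation $b$ for which $b^{-1}K_0$ is symmetric. Its eigenvalues have moduli $\sigma_1$ and $\sigma_2$, and we take $\tau\sigma_2<1<\tau\sigma_1$.
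\end{proof}

\subsubsection{The intersection $W^u(P)\cap W^s(R)$}

We use the following observation. Let a disc $\{\zeta=\omega(\xi)\}$ in the box of Lemma \ref{lem:R} depend continuously on parameters, and let $\omega$ tend in $C^1$ to a constant $\omega_\infty$ as $k\to\infty$. The equation $\xi=\psi^\xi(\omega^s(\xi))$ has a unique solution $\xi_*$. By (\ref{eq:graphs}), the disc meets $W^s_{loc}(R)$ if and only if
\[
\Delta_k:=\omega^u(\xi_*)-\psi^u(\omega^s(\xi_*))=0 .
\]
The functions $\Delta_k$ are continuous in the parameters and converge uniformly to $\Delta_\infty=\omega^u_\infty-\psi^u_\infty(\omega^s_\infty)$. If $\Delta_\infty$ has a zero of non-zero local degree, then $\Delta_k$ has a zero for all large $k$.

There are three cases.

\medskip
\noindent{\it Case 1: the coincidence condition.} Here $x^0$ is a scalar and $W^{ss}_{loc}(P)=\{x^0=0,\ \xi=0\}$. So $p^0=x^0(0)=0$ and $g(0)=0$. Take $a$ and $b$ from Lemma \ref{lem:K}. Then $K$ has a real eigenvalue $\beta$ with $|\beta|>1$, and $R$ has index $u+1$.

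Let $(0,\mathbf v)$ be an eigenvector of $D\varphi(0)$ for $\beta$, let $\zeta^u$ be the coordinate along it, and take $\nu=t\mathbf v$ with small $t$. The fixed point of $\varphi$ is $\frac{t}{1-\beta}(0,\mathbf v)+O(t^2)$. Its local stable manifold is a Lipschitz graph through this point, so $\psi^u_\infty(0)=\frac t{1-\beta}+O(t^2)$. For the disc $\mathcal D$ we have $\omega^s_\infty=0$ and $\omega^u_\infty=t$. Therefore
\[
\Delta_\infty=\frac{\beta}{\beta-1}\,t+O(t^2),
\]
which changes sign. So, for every large $k$, there is $t$ for which $W^u(P)$ meets $W^s(R)$.

Together with Lemma \ref{lem:R}, this gives a cycle of coindex 1 between $P$ and $R$. It lies in $U$ if $\Pi$ is small and $k$ is large. By Lemma \ref{lem:T}, $P$ has a transverse homoclinic orbit, so Theorem LT makes $P$ and $R$ robustly connected.

\medskip
\noindent{\it Case 2: $\lambda_1$ is not real and $|\gamma_{c-1}|<|\gamma_c|$.} Here $x^0\in\R^2$, $\ell=1$, and $G_x$ is a non-zero row. Generically, the vectors $p^0$ and $\partial x^0/\partial n_2(0)$ are linearly independent. Choose a rotation $a_0$ with $G_xa_0p^0=0$; then $G_xa_0\,\partial x^0/\partial n_2(0)\neq0$. For $a=\tau a_0$ with large $\tau$ we have $g(0)=0$ and $|K|>1$. These are the only facts used in Case 1, and we conclude in the same way.

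\medskip
\noindent{\it Case 3: $c=2$, and neither $\lambda_1$ nor $\gamma_1$ is real.} Here $x^0,y^0\in\R^2$, $\ell=2$, and there is no $y^w$. Generically $p^0\neq0$, $q^0\neq0$, the matrix $K_0$ is invertible, and $\arg\gamma_1/\pi$ is irrational. Take $b$ from Lemma \ref{lem:K}. For $a$ in an open sector around the positive multiples of $I$, the eigenvalues of $K$ are real and have distinct non-zero moduli, which grow in proportion to $\|a\|$.

For an integer $N$, let $a^*$ be the conformal matrix determined by
\begin{equation}\label{eq:astar}
G_xa^*p^0=G_yb\,(B_0^N-I)\,q^0,
\end{equation}
with the unperturbed $B_0$. As $N\to+\infty$, the vectors on the right tend to infinity and their directions are dense. So we can fix $N$ such that $a^*$ lies in the sector and both eigenvalues of $K$ are outside the unit circle.

Let $a$ vary near $a^*$, with $\nu=\nu^*=G_xap^0$. Then $R$ has index $u+2$, the unstable subspace of $D\varphi(0)$ is $\{\eta=0\}$, and $\psi^u_\infty(0)=0$. Consider the image of $W^u_{loc}(P)$ under $T_0$ and $m-N$ iterations near $Q$. As in Lemma \ref{lem:T}, it tends in $C^1$ to the disc
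\[
\eta=0,\qquad G_yb\,B_0^Ny^0=G_xap^0+G_yb\,q^0 .
\]
By (\ref{eq:astar}), this disc has $y^0=q^0$ at $a=a^*$, and its coordinate $n$ is an invertible affine function of $a$. So $\Delta_\infty=n(a)$ has a non-degenerate zero. For large $k$ we obtain a cycle of coindex 2 between $P$ and $R$, contained in $U$.

By Lemma \ref{lem:R}, the two weakest unstable multipliers of $R$ are close to the eigenvalues of $K$, so they have distinct moduli. The multiplier $\lambda_1$ of $P$ is still non-real. Thus Case 2 applies to the new cycle. Theorem \ref{thm2} is proved. \qed

\subsection{Proof of Theorem \ref{thm3}}

Part (i) follows from Theorem \ref{thm2}, applied to $f$ or to its time reversal.

The property in part (ii) is open, so it is enough to establish it for a dense set of cycles. We use the linearizing coordinates of Section \ref{sec:T} and denote the local maps by $L_P$ and $L_Q$. Now $u=s=1$. Write $x=(x^0,x')$ and $y=(y^1,y')$, where the scalars $x^0$ and $y^1$ correspond to $\lambda_1$ and $\gamma_1$. Put $\iota=2$ and
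\[
w^-=x',\quad w^+=(x^0,\xi)\quad\text{in }\Sigma_P;\qquad w^-=(\eta,y^1),\quad w^+=y'\quad\text{in }\Sigma_Q .
\]
We use the maximum of the Euclidean norms of the real Jordan blocks. Then $L_P$ and $L_Q$ multiply slopes by at most $|\lambda_2/\lambda_1|<1$ and $|\gamma_1/\gamma_2|<1$. Generically $p^0\neq0$, $q^1\neq0$, and $DT_0$ and $DT_1$ send the plane $\{w^-=0\}$ to planes transverse to $\{w^+=0\}$.

Fix a small $\delta>0$. Replace $T_0$ and $T_1$ by $L_Q^NT_0L_P^N$ and $L_P^NT_1L_Q^N$, which amounts to choosing the four heteroclinic points closer to $P$ and $Q$. For large $N$, the new derivatives send vectors of slope at most $1$ to vectors of slope at most $\frac14$. The new points satisfy $\|p'\|<\delta|p^0|$ and $\|q'\|<\delta|q^1|$. Put
\begin{align*}
D_P&=\{|x^0|<(1+\delta)|p^0|,\ \ \|x'\|<\delta|p^0|,\ \ |\xi|<(1-\delta)|\xi_0|\},\\
D_Q&=L_Q^{-1}\{|y^1|<(1+\delta)|q^1|,\ \ \|y'\|<\delta|q^1|,\ \ |\eta|<(1-\delta)|\eta_0|\},
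\end{align*}
and let $D_0$ and $D_1$ be sufficiently small balls around $(0,\xi_0)$ and $(0,q)$.

The maps $L_P,T_0,L_Q,T_1$ on these four convex sets form a map $F$ as in Section \ref{sec:abs}, and (C1) holds. The point $(p,0)$ differs from any point of $L_P(D_P)$ by at least $(1-(1+\delta)|\lambda_1|)\,|p^0|$ in $w^+$, and by at most $2\delta|p^0|$ in $w^-$. The symmetric estimate holds for $(0,q)$ and $D_Q$. So (C2) holds if $\delta$ was chosen small enough.

All these properties persist for $C^1$-close systems, and every orbit that stays in a sufficiently small neighborhood $U$ of the cycle is an orbit of $F$. The periodic orbits $R_1,R_2$ of a heterodimensional cycle are saddles, so $1\leqslant\ind R_1<\ind R_2\leqslant3$ and $\ind R_1\leqslant2\leqslant\ind R_2$. Lemma \ref{lem:main} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm4}}

The conclusion is an open property. So it is enough to find it in an arbitrary non-empty open set $\mathcal V_0\subset\mathcal V$. We argue by induction on $c$.

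Let $c=1$. By Lemma \ref{lem:T}, there is a non-empty open subset of $\mathcal V_0$ in which $P$ has a transverse homoclinic orbit. This subset contains a system with a cycle between $P$ and $Q$, and Theorem LT applies.

Let $c\geqslant2$. By Lemmas \ref{lem:R} and \ref{lem:K}, there is a non-empty open set $\mathcal V_1\subset\mathcal V_0$ of systems with a hyperbolic periodic orbit $R$ of index $u+1$, such that $W^u(Q)$ meets $W^s(R)$ and $W^u(R)$ meets $W^s(P)$ transversely. We claim that cycles between $P$ and $R$, and cycles between $R$ and $Q$, are dense in $\mathcal V_1$.

Take a system in $\mathcal V_1$ with an orbit $\Gamma^0\subset W^u(P)\cap W^s(Q)$; such systems are dense by hypothesis. Let $z\in\Gamma^0$, and let $\Gamma$ be a transverse heteroclinic orbit from $Q$ to $R$. By the $\lambda$-lemma, there are points $z_i\in W^s(R)$, $z_i\to z$, whose forward orbits stay in shrinking neighborhoods of the union of $Q$, $\Gamma$, $R$ and the forward orbit of $z$. Neither these orbits nor the backward orbit of $z$ return to a fixed small neighborhood of $z$ (a flow box, in the case of a flow). A perturbation supported there, which moves $z$ to $z_i$, tends to zero in $C^r$ and makes $W^u(P)$ meet $W^s(R)$. This gives a cycle between $P$ and $R$. Symmetrically, $W^u(R)$ accumulates on $W^u(P)$, and a small perturbation near $z$ gives a cycle between $R$ and $Q$. The claim follows.

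By the case $c=1$, the orbits $P$ and $R$ are robustly connected on a non-empty open set $\mathcal V_2\subset\mathcal V_1$. Cycles between $R$ and $Q$ are dense in $\mathcal V_2$ and have coindex $c-1$, so the induction hypothesis provides the rest of the chain. \qed

\section{Discussion}

For coindex 1, which includes the cycles born from Shilnikov loops in \cite{li17}, finding one cycle is enough to conclude that robust heterodimensional dynamics occur nearby. Theorem \ref{thm1} shows that for higher coindex this inference is not valid in general. Theorems \ref{thm2} and \ref{thm4} give additional hypotheses that restore it, and those of Theorem \ref{thm2} involve only the multipliers and one heteroclinic orbit.

The equilibria are essential to our construction in Theorem \ref{thm1}, where they provide a boundary for the family of orbits from $Q$ to $P$. For a diffeomorphism this family has no such boundary, and its distant parts may produce new cycles. This paper does not decide whether every cycle of a diffeomorphism of a closed manifold is a $C^r$-limit of robust heterodimensional dynamics. Theorem \ref{thm3} shows that a proof of this could not take place in a small neighborhood of the cycle. We also leave open whether hyperbolic flows are dense in the set $\mathcal U$ of Theorem \ref{thm1}.

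\end{document}
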